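\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nuc}[1]{\|#1\|_{\rm nuclear}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rem}{{\rm rem}}

\title{$\chi^2$-confidence sets from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider confidence sets for a group of coefficients in a high-dimensional
linear model. Van de Geer and Stucky showed that de-sparsifying with the
multivariate square-root Lasso gives, after normalization, a standard normal
vector plus a remainder controlled by the $\ell_1$-error of the initial
estimator. We give a simpler proof of this theorem, with the same assumptions
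and the same constant. We split a rank-one term off the matrix of residuals and
apply the triangle inequality. This reduces the nuclear norm loss to the length
of a single vector, so that no matrix derivatives, sub-differentials or
auxiliary minimization problems are needed. The same argument covers arbitrary
norm penalties and singular residual covariance matrices.
\end{abstract}

\section{Introduction}

Let $Y = X\beta^0 + \epsilon$ be a linear model with a fixed $n\times p$ design
matrix $X$ and noise $\epsilon \sim \mathcal N_n(0,\sigma_0^2 I)$, where
$\sigma_0>0$ and $p$ may be larger than $n$. For a given index set
$J\subset\{1,\ldots,p\}$ one wants a confidence set for the sub-vector
$\beta_J^0$, without knowing the remaining coefficients $\beta_{-J}^0$.

For $|J|=1$, \citet{ZZ} proposed to correct the bias of a sparse initial
estimator $\hat\beta$ by means of the residuals of a regression of $X_J$ on
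$X_{-J}$. See also \citet{GBRD} and \citet{JM}. Groups of coefficients are
treated in \citet{MZ} and in \citet{GS}. The latter paper uses the nuclear norm
as loss function in the regression of $X_J$ on $X_{-J}$, with an
$\ell_1$-penalty at level $\lambda$. Its main result (Theorem 1 there) says that
the corrected estimator $\hat b_J$, normalized by a known matrix $M$, satisfies
\[
M(\hat b_J-\beta_J^0)/\sigma_0 = \mathcal N_{|J|}(0,I)+\rem,
\qquad
\|\rem\|_\infty \le \sqrt n\,\lambda\,\|\hat\beta_{-J}-\beta_{-J}^0\|_1/\sigma_0 .
\]

The work lies in the bound for the remainder. The proofs known to us obtain it
from the Karush-Kuhn-Tucker (KKT) conditions of the nuclear norm regression,
and these conditions are reached in one of two ways. \citet[Lemma 1]{GS} rewrite
the regression as a joint minimization over the coefficients and a positive
definite matrix, and then apply matrix differentiation and sub-differential
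calculus. This representation also appears in \citet[Section 3.8]{G16} and
\citet{MBGS}. Alternatively one can use the sub-differentials of matrix norms
described by \citet{W}. For KKT-conditions in that form, with general penalties,
see \citet{SG} and \citet{Mo}.

We prove the bound directly from the definition of the estimator as a minimizer.
The idea is as follows. Write the normalized residual matrix as $US$, where $U$
has orthonormal columns and $S$ is positive definite. For small $c>0$,
\[
US = U(S-c\,e_je_j^T) + c\,(Ue_j)e_j^T ,
\]
and the nuclear norms of the two terms add up exactly to that of $US$. A change
in the $j$-th column of the coefficient matrix can be absorbed entirely by the
second term. That term has only one non-zero column, so its nuclear norm is a
Euclidean length.

Section \ref{loss.section} recalls the estimators and the nuclear norm, and
Section \ref{sets.section} states the theorem. Its proof, in Subsection
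\ref{mainproof.section}, relies on nothing beyond these two sections. We add
two short complements, on the estimation of $\sigma_0$ in Section
\ref{sigma.section} and on other penalties in Section \ref{structured.section}.
The comparison with earlier arguments is continued in Section
\ref{discussion.section}, and Section \ref{proofs.section} collects the proofs.

\subsection{Notation}

We put $q:=|J|$. The matrices $X_J$ and $X_{-J}$ consist of the columns of $X$
with index inside and outside $J$, and a vector $\beta\in\R^p$ is divided into
$\beta_J$ and $\beta_{-J}$ in the same way. The standard basis of $\R^q$ is
$e_1,\ldots,e_q$. For $v\in\R^n$ we set $\|v\|_n:=\|v\|_2/\sqrt n$. For a matrix
$A$, the sum of the absolute values of its entries is $\|A\|_1$, and the sum of
its singular values is $\nuc{A}:=\tr((A^TA)^{1/2})$. Positive (semi-)definite
matrices are understood to be symmetric.

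\section{The square-root Lasso and the nuclear norm}\label{loss.section}

\subsection{The estimators}

The square-root Lasso of \citet{BCW}, with tuning parameter $\lambda_0>0$, is
\begin{equation}\label{beta.equation}
\hat\beta \in \arg\min_{\beta\in\R^p}
\bigl\{\|Y-X\beta\|_n+\lambda_0\|\beta\|_1\bigr\}.
\end{equation}
Its multivariate version is due to \citet{GS}. Applied to the regression of
$X_J$ on $X_{-J}$, with tuning parameter $\lambda>0$, it reads
\begin{equation}\label{gamma.equation}
\hat\Gamma_J \in \arg\min_{\Gamma\in\R^{(p-q)\times q}}
\bigl\{\nuc{X_J-X_{-J}\Gamma}/\sqrt n+\lambda\|\Gamma\|_1\bigr\}.
\end{equation}
Problem \eqref{gamma.equation} does not involve $Y$. We fix any one of its
solutions, so that $\hat\Gamma_J$ is non-random.

\subsection{The nuclear norm}\label{nuclear.section}

We evaluate the nuclear norm in two cases only. If $U^TU=I$ and $B$ is positive
semi-definite, and if $v$ is any vector and $a$ is a unit vector, then
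\begin{equation}\label{values.equation}
\nuc{UB}=\tr(B), \qquad \nuc{va^T}=\|v\|_2 .
\end{equation}
Both are read off from the definition, because $(UB)^T(UB)=B^2$ and
$(va^T)^T(va^T)=(\|v\|_2\,aa^T)^2$.

We also use that the nuclear norm obeys the triangle inequality. For
completeness, here is the textbook reason. Let $A=\sum_k s_kx_ky_k^T$ be a
singular value decomposition. If $V$ has operator norm at most one, then
$\tr(V^TA)=\sum_k s_k\,x_k^TVy_k\le\sum_k s_k$, with equality for
$V=\sum_k x_ky_k^T$. So $\nuc{\cdot}$ is a maximum of linear functions.

\section{Confidence sets for $\beta_J^0$}\label{sets.section}

\subsection{The construction}\label{construction.section}

The construction is that of \citet{GS}. Denote the residuals in
\eqref{gamma.equation} by $E:=X_J-X_{-J}\hat\Gamma_J$, and put
\[
\tilde T_J:=E^TX_J/n,\qquad \hat T_J:=E^TE/n,\qquad
M:=\sqrt n\,\hat T_J^{-1/2}\tilde T_J .
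\]
As in that paper, $\hat T_J$ is assumed to be non-singular.

\begin{definition}\label{desparse.definition}
Given an initial estimator $\hat\beta$, the \emph{de-sparsified estimator} is
\[
\hat b_J:=\hat\beta_J+\tilde T_J^{-1}E^T(Y-X\hat\beta)/n ,
\]
and its \emph{normalized version} is
\begin{equation}\label{normalized.equation}
M\hat b_J = M\hat\beta_J+\hat T_J^{-1/2}E^T(Y-X\hat\beta)/\sqrt n .
\end{equation}
If $\tilde T_J$ is singular, \eqref{normalized.equation} serves as the
definition of $M\hat b_J$, and $M(\hat b_J-\beta_J^0)$ stands for
$M\hat b_J-M\beta_J^0$.
\end{definition}

\subsection{The main result}\label{main.section}

\begin{theorem}[\citealp{GS}, Theorem 1]\label{main.theorem}
Let $Y\sim\mathcal N_n(X\beta^0,\sigma_0^2I)$. Let $\hat\beta$ be the
square-root Lasso \eqref{beta.equation}, or any other estimator, and let
$M\hat b_J$ be as in Definition \ref{desparse.definition}. Then
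\[
M(\hat b_J-\beta_J^0)/\sigma_0=Z+\rem ,
\]
where $Z\sim\mathcal N_{|J|}(0,I)$ and, for every realization of $Y$,
\[
\|\rem\|_\infty\le
\sqrt n\,\lambda\,\|\hat\beta_{-J}-\beta_{-J}^0\|_1/\sigma_0 .
\]
\end{theorem}

The proof gives $Z=U^T\epsilon/\sigma_0$ with $U:=E\hat T_J^{-1/2}/\sqrt n$. It
also explains the bound in univariate terms. For each column $u$ of $U$, the
ordinary square-root Lasso of $\sqrt n\,u$ on $X_{-J}$, with tuning parameter
$\lambda$, has zero as a solution. This is inequality
\eqref{univariate.equation} below, and it forces $u$ to be nearly orthogonal to
the columns of $X_{-J}$.

\section{A bound for the estimated noise level}\label{sigma.section}

To turn Theorem \ref{main.theorem} into a confidence set one replaces $\sigma_0$
by $\hat\sigma:=\|Y-X\hat\beta\|_n$, where $\hat\beta$ is the square-root Lasso.
This step has a short justification too. Write
$\hat R:=\|X^T\epsilon\|_\infty/(n\|\epsilon\|_n)$.

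\begin{lemma}\label{sigma.lemma}
Let $0<\eta<1$ and $\epsilon\ne0$. If $\hat R\le(1-\eta)\lambda_0$ and
$\lambda_0\|\beta^0\|_1\le\eta^2\|\epsilon\|_n/2$, then
$\bigl|\hat\sigma/\|\epsilon\|_n-1\bigr|\le\eta$.
\end{lemma}

This contains Lemma 3 of \citet{GS}, which has the smaller number
$2(\sqrt{1+\eta^2/4}-1)$ in place of $\eta^2/2$. Our proof follows the pattern
of one in \citet[Section 1.4]{G14}, except that we bound the loss itself from
below by its tangent, as in \citet{BCW}, and not the squared loss.

\textbf{Asymptotics} Let $n\to\infty$ with $|J|$ fixed. Suppose that
$\PP(\hat R\le\lambda_0/2)\to1$ and $\lambda_0\|\beta^0\|_1/\sigma_0\to0$.
Since $\|\epsilon\|_n/\sigma_0\to1$ in probability, Lemma \ref{sigma.lemma}
with $\eta$ arbitrarily small gives $\hat\sigma/\sigma_0\to1$ in probability.
If moreover
$\sqrt n\lambda\|\hat\beta_{-J}-\beta_{-J}^0\|_1/\sigma_0=o_{\PP}(1)$, then by
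Theorem \ref{main.theorem} and Slutsky's lemma
\[
\|M(\hat b_J-\beta_J^0)\|_2^2/\hat\sigma^2\to\chi^2_{|J|}
\quad\text{in distribution}.
\]
Sufficient conditions for the last assumption come from the oracle inequality
in \citet[Theorem 2]{GS}. That is a separate result about the initial
estimator, and we neither use it nor prove it again.

\section{Structured sparsity}\label{structured.section}

Let us now replace $\|\Gamma\|_1$ in \eqref{gamma.equation} by $\Psi(\Gamma)$,
where $\Psi$ is any norm on $\R^{(p-q)\times q}$. We also allow $\hat T_J$ to be
singular. In the definition of $M$ and in \eqref{normalized.equation},
$\hat T_J^{-1/2}$ then denotes the Moore-Penrose inverse of $\hat T_J^{1/2}$.
Let $P$ be the orthogonal projection onto the range of $\hat T_J$.

\begin{theorem}\label{structured.theorem}
Let $Y\sim\mathcal N_n(X\beta^0,\sigma_0^2I)$ and let $\hat\beta$ be any
estimator. Then $M(\hat b_J-\beta_J^0)/\sigma_0=Z+\rem$, where
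$Z\sim\mathcal N_{|J|}(0,P)$, the vector $\rem$ lies in the range of $P$, and
for all $a$ in this range
\[
|a^T\rem|\le\sqrt n\,\lambda\,
\Psi\bigl((\hat\beta_{-J}-\beta_{-J}^0)a^T\bigr)/\sigma_0 .
\]
\end{theorem}

\begin{example}
Let $\Psi(\Gamma)=\sum_j\Omega(\Gamma e_j)$ for a norm $\Omega$ on $\R^{p-q}$,
and let $\hat T_J$ be non-singular. The choices $a=e_j$ give
$\|\rem\|_\infty\le\sqrt n\lambda\,\Omega(\hat\beta_{-J}-\beta_{-J}^0)/\sigma_0$.
This is Theorem 3 of \citet{GS}.
\end{example}

\begin{example}
Let $\Psi=\|\cdot\|_1$ and let $\hat T_J$ have rank $r\ge1$. Then $\|Z\|_2^2$
is $\chi_r^2$-distributed. Taking $a=\rem$ and using
$\|a\|_1\le\sqrt q\,\|a\|_2$ we find
$\|\rem\|_2\le\sqrt{nq}\,\lambda\|\hat\beta_{-J}-\beta_{-J}^0\|_1/\sigma_0$.
Thus the $\ell_2$-bound implied by Theorem \ref{main.theorem} remains valid
when $\hat T_J$ is singular.
\end{example}

\section{Discussion}\label{discussion.section}

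We have reproved the main theorem of \citet{GS} by comparing $\hat\Gamma_J$
with matrices that differ from it in one column. The first step, the
decomposition \eqref{decomposition.equation} into a Gaussian term and a
remainder, is theirs and goes back to \citet{ZZ}; compare also
\citet[Proposition 1]{MZ}. The simplification concerns the second step.

In the original proof, that step introduces a positive definite matrix as an
extra variable, reparametrizes it, and minimizes over it by differentiating two
trace functions. It then derives the KKT-conditions from the sub-differential of
the $\ell_1$-norm and applies the dual norm inequality. The route through
\citet{W} can be written down briefly, but it takes as given the gradient of the
nuclear norm, which is the substance of the step, as well as the calculus rules
for sub-differentials. Here all of this is replaced by the identity
\eqref{split.equation}, the triangle inequality and the scalar bound
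$x\le(1+x^2)/2$. We do not recover the sign relations in the KKT-conditions, as
the theorem has no use for them.

The fact behind \eqref{split.equation}, that the nuclear norm is additive on
matrices with a common polar factor $U$, is classical. It underlies the
description of the faces of the nuclear norm ball, see \citet{So}. We have not
seen it used to reduce the multivariate square-root Lasso to the univariate
one. Theorem \ref{structured.theorem} could also be deduced from the rank
deficient KKT-conditions in \citet[Remark 2]{Mo}. We have included it because
with the present argument it needs no further idea.

\section{Proofs}\label{proofs.section}

\subsection{Proof of the main result in Subsection \ref{main.section}}
\label{mainproof.section}

\textbf{Proof of Theorem \ref{main.theorem}.} Put
\[
S:=\hat T_J^{1/2},\qquad U:=ES^{-1}/\sqrt n,\qquad
d:=\hat\beta_{-J}-\beta_{-J}^0,\qquad h:=X_{-J}d/\sqrt n .
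\]
Then $U^TU=I$ and $M=U^TX_J$, so \eqref{normalized.equation} reads
$M\hat b_J=U^T(Y-X_{-J}\hat\beta_{-J})$. Hence
\begin{equation}\label{decomposition.equation}
M(\hat b_J-\beta_J^0)=U^T\epsilon-\sqrt n\,U^Th .
\end{equation}
As $U$ is non-random, $Z:=U^T\epsilon/\sigma_0$ is standard normal. It remains
to show that $|u^Th|\le\lambda\|d\|_1$ for each column $u=Ue_j$.

Let $c>0$ be the smallest eigenvalue of $S$, so that $S-c\,e_je_j^T$ is positive
semi-definite. For $t\in\R$, compare $\hat\Gamma_J$ with
$\hat\Gamma_J+ct\,de_j^T$ in \eqref{gamma.equation}. The penalty grows by at
most $c\lambda|t|\,\|d\|_1$, and the normalized residual matrix $E/\sqrt n=US$
becomes
\begin{equation}\label{split.equation}
US-ct\,he_j^T=U(S-c\,e_je_j^T)+c\,(u-th)e_j^T .
\end{equation}
By the minimality of $\hat\Gamma_J$, the triangle inequality and
\eqref{values.equation},
\[
\tr(S)\le\bigl(\tr(S)-c\bigr)+c\,\|u-th\|_2+c\lambda|t|\,\|d\|_1 ,
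\]
that is,
\begin{equation}\label{univariate.equation}
1\le\|u-th\|_2+\lambda|t|\,\|d\|_1 .
\end{equation}
Since $x\le(1+x^2)/2$ and $\|u\|_2=1$, we have
$\|u-th\|_2\le1-t\,u^Th+t^2\|h\|_2^2/2$. Therefore
\[
t\,u^Th\le\lambda|t|\,\|d\|_1+t^2\|h\|_2^2/2 .
\]
Dividing by $|t|$ and letting $t\to0$ from either side gives
$|u^Th|\le\lambda\|d\|_1$.
\hfill$\square$

\subsection{Proof of the bound for the noise level in Section
\ref{sigma.section}}

\textbf{Proof of Lemma \ref{sigma.lemma}.} Put $D:=\|\epsilon\|_n-\hat\sigma$
and $b:=\lambda_0\|\beta^0\|_1$. Comparing $\hat\beta$ with $\beta^0$ in
\eqref{beta.equation} gives $\lambda_0\|\hat\beta\|_1\le D+b$. In particular
$-D\le b\le\eta\|\epsilon\|_n$. By the Cauchy-Schwarz inequality,
\[
\hat\sigma\ge\frac{\epsilon^T(Y-X\hat\beta)}{n\|\epsilon\|_n}
\ge\|\epsilon\|_n-\hat R\,\|\hat\beta-\beta^0\|_1 .
\]
So $D\le(1-\eta)\lambda_0(\|\hat\beta\|_1+\|\beta^0\|_1)\le(1-\eta)(D+2b)$, and
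it follows that $D\le2b/\eta\le\eta\|\epsilon\|_n$.
\hfill$\square$

\subsection{Proof of the extension in Section \ref{structured.section}}

\textbf{Proof of Theorem \ref{structured.theorem}.} Define $S$, $U$, $d$ and $h$
as in Subsection \ref{mainproof.section}, using the Moore-Penrose inverse of
$S$. Then $U^TU=P$ and $UP=U$. Also $US=EP/\sqrt n=E/\sqrt n$, because $E$ and
$\hat T_J$ have the same kernel. Equation \eqref{decomposition.equation} is
unchanged. It shows that $Z:=U^T\epsilon/\sigma_0$ has covariance matrix $P$ and
that $\rem:=-\sqrt n\,U^Th/\sigma_0$ lies in the range of $P$.

By homogeneity it suffices to treat a unit vector $a$ in this range. Then
$u:=Ua$ is a unit vector. Let $c$ be the smallest positive eigenvalue of $S$.
The matrices $B=S$ and $B=S-c\,aa^T$ are positive semi-definite with $PB=B$, so
that again $(UB)^T(UB)=B^2$ and $\nuc{UB}=\tr(B)$. Comparing $\hat\Gamma_J$ with
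$\hat\Gamma_J+ct\,da^T$ and using \eqref{split.equation} with $a$ in place of
$e_j$, we obtain
\[
1\le\|u-th\|_2+\lambda|t|\,\Psi(da^T),\qquad t\in\R .
\]
As before, letting $t\to0$ gives $|u^Th|\le\lambda\Psi(da^T)$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem[Belloni et~al.(2011)]{BCW}
A.~Belloni, V.~Chernozhukov and L.~Wang.
Square-root Lasso: pivotal recovery of sparse signals via conic programming.
\emph{Biometrika}, 98:791--806, 2011.

\bibitem[Javanmard and Montanari(2014)]{JM}
A.~Javanmard and A.~Montanari.
Confidence intervals and hypothesis testing for high-dimensional regression.
\emph{Journal of Machine Learning Research}, 15:2869--2909, 2014.

\bibitem[Massias et~al.(2020)]{MBGS}
M.~Massias, Q.~Bertrand, A.~Gramfort and J.~Salmon.
Support recovery and sup-norm convergence rates for sparse pivotal estimation.
In \emph{Proceedings of AISTATS}, pages 2655--2665, 2020. arXiv:2001.05401.

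\bibitem[Mitra and Zhang(2016)]{MZ}
R.~Mitra and C.-H.~Zhang.
The benefit of group sparsity in group inference with de-biased scaled group
Lasso. \emph{Electronic Journal of Statistics}, 10:1829--1873, 2016.
arXiv:1412.4170.

\bibitem[Molstad(2022)]{Mo}
A.~J.~Molstad.
New insights for the multivariate square-root Lasso.
\emph{Journal of Machine Learning Research}, 23(66):1--52, 2022.
arXiv:1909.05041.

\bibitem[So(1990)]{So}
W.~So.
Facial structures of Schatten $p$-norms.
\emph{Linear and Multilinear Algebra}, 27:207--212, 1990.

\bibitem[Stucky and van~de Geer(2018)]{SG}
B.~Stucky and S.~van~de Geer.
Asymptotic confidence regions for high-dimensional structured sparsity.
\emph{IEEE Transactions on Signal Processing}, 66:2178--2190, 2018.
arXiv:1706.09231.

\bibitem[van~de Geer(2014)]{G14}
S.~van~de Geer.
Statistical theory for high-dimensional models.
Lecture notes, 2014. arXiv:1409.8557.

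\bibitem[van~de Geer(2016)]{G16}
S.~van~de Geer.
\emph{Estimation and Testing under Sparsity}.
Lecture Notes in Mathematics 2159. Springer, 2016.

\bibitem[van~de Geer et~al.(2014)]{GBRD}
S.~van~de Geer, P.~B\"uhlmann, Y.~Ritov and R.~Dezeure.
On asymptotically optimal confidence regions and tests for high-dimensional
models. \emph{Annals of Statistics}, 42:1166--1202, 2014.

\bibitem[van~de Geer and Stucky(2016)]{GS}
S.~van~de Geer and B.~Stucky.
$\chi^2$-confidence sets in high-dimensional regression.
In \emph{Statistical Analysis for High-Dimensional Data: The Abel Symposium
2014}, pages 279--306. Springer, 2016.
Results are numbered as in arXiv:1502.07131.

\bibitem[Watson(1992)]{W}
G.~A.~Watson.
Characterization of the subdifferential of some matrix norms.
\emph{Linear Algebra and its Applications}, 170:33--45, 1992.

\bibitem[Zhang and Zhang(2014)]{ZZ}
C.-H.~Zhang and S.~S.~Zhang.
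Confidence intervals for low dimensional parameters in high dimensional linear
models. \emph{Journal of the Royal Statistical Society, Series B},
76:217--242, 2014.

\end{thebibliography}

\end{document}
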